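\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\HH}{H}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\lie}{\mathfrak l}
\newcommand{\e}{\mathfrak e}
\newcommand{\Sl}{\mathfrak{sl}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Cohomological invariants and Tits algebras\\of Lie algebras of type $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Lie algebras of type $E_7$ with a $56$-dimensional representation are not determined by their cohomological invariants, even up to odd degree extensions, and we compute a family of fibres of the Rost invariant. We also prove that the Tits algebra of every Lie algebra of type $E_7$ is Brauer equivalent to a product of three quaternion algebras. Over fields containing an algebraically closed field these satisfy a relation of degree $4$, and we determine all Tits algebras of index at most $4$.
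\end{abstract}

\section{Introduction}

In \cite{Se95} Serre asked whether an Albert algebra is determined by its cohomological invariants. A Lie algebra of type $E_7$ has two basic invariants: the Tits algebra and, when this is split, the Rost invariant. Which Tits algebras occur, and can the Lie algebra be recovered from its invariants?

We answer the second question in the negative. There are two Lie algebras with split Tits algebra that are not isomorphic over any extension of odd degree, although \emph{every} cohomological invariant takes the same value on them (Theorem~\ref{thmMain}). In the situation where these examples arise we compute the whole fibre of the Rost invariant (Theorem~\ref{thmFibre}). As for the first question, we show that Tits algebras are always decomposable. Over a field containing an algebraically closed field, an algebra of degree $4$ occurs if and only if it is cyclic of exponent dividing $2$ (Theorem~\ref{thmTits}).

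Several earlier results point towards a classification. The Rost invariant detects the split algebra \cite{Ga01}, and it carries information on parabolic subalgebras \cite{GPS16}. Quadratic forms of dimension $12$ in $I^3$, which correspond to the anisotropic kernel $D_6$, are determined up to similarity by their invariant of degree $3$ \cite{Ho99}. Petrov \cite{Pe13} showed that, after an extension of odd degree, every Lie algebra of type $E_7$ comes from an orthogonal involution of degree $12$ and a quaternion algebra.

In the opposite direction, Qu\'eguiner-Mathieu and Tignol \cite{QT18} proved that the invariant of degree $3$ does not classify such involutions. This is the closest predecessor of Theorem~\ref{thmMain}; it concerns one invariant of a classical group. On Tits algebras, it was known that the index divides $8$ and that the value $8$ is attained \cite{Ti71,Me96}.

We work with the $A_7$-construction, which goes back to Allison and Faulkner \cite{AF84}. Its input is an algebra $C$ of degree $8$ and exponent $2$, together with a scalar. The output is split for some scalar exactly when $C$ is decomposable. This lets us remove the odd degree extension from what Petrov's theorem says about Tits algebras. When the scalar is a uniformizer, the output remembers it up to squares and reduced norms, whereas the Rost invariant remembers less. The use of buildings for this purpose follows Tits \cite{Ti90} and Gille \cite{Gi00}. The gap between the two groups of scalars was found by Merkurjev \cite{Me95}, and it is made explicit by an example from \cite{STW82}.

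We do not obtain a classification over arbitrary fields. We also do not know whether our necessary conditions on Tits algebras are sufficient in index $8$.

\section{$A_7$-construction}\label{secA7}

All fields have characteristic $0$. Let $\e_7$ be the split Lie algebra, $G$ the split simply connected group, and $\bar G=\Aut(\e_7)$. The \emph{Tits class} of a form $\lie$ of $\e_7$ is the image of its class under
$$
\HH^1(F,\bar G)\to\HH^2(F,\mu_2)\subset\Br(F).
$$
If it vanishes, $\lie$ is called \emph{strongly inner}. Its class then lifts to $\HH^1(F,G)$, and the Rost invariant $r(\lie)\in\HH^3(F,\QQ/\ZZ(2))$ of the lift does not depend on the choice \cite{GQ08}. We use three facts.
\begin{enumerate}
\item[(R1)] A strongly inner $\lie$ is split if and only if $r(\lie)=0$ \cite{Ga01}.
\item[(R2)] Twisting a simply connected group by a cocycle translates its Rost invariant by the invariant of that cocycle \cite[Lemme~7]{Gi00}.
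\item[(R3)] The Rost invariant of the class of $d$ in $\HH^1(F,\SL_1(C))=F^\times/\Nrd(C^\times)$ is $\pm(d)\cup[C]$ \cite{GQ11}.
\end{enumerate}

The subsystem $A_7$ gives a subgroup $H=\SL_8/\mu_2$ of $G$ and a $\ZZ/2$-grading
$$
\e_7=\Sl_8\oplus\Lambda^4F^8.
$$
The $56$-dimensional representation restricts to $\Lambda^2\oplus\Lambda^6$. The centre $\mu_4$ of $H$ maps onto the subgroup of $\bar G$ generated by the grading automorphism $\theta$. Over an algebraically closed field $\theta$ is conjugate to a Chevalley involution.

By a \emph{graded algebra} we mean a form $\g=\g_0\oplus\g_1$ of this graded Lie algebra. Its grading automorphism is again denoted by $\theta$. We call $\g$ \emph{split} if the underlying Lie algebra is split; $\g_0$ may still be anisotropic. For $d\in F^\times$ let
$$
\g^d=\g_0\oplus\sqrt d\,\g_1
$$
be the graded algebra obtained by multiplying the bracket $\g_1\times\g_1\to\g_0$ by $d$.

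Let $Z\subset\bar G$ be the centralizer of $\theta$. Restriction to the even part gives a central extension
\begin{equation}\label{eqZ}
1\to\mu_2=\langle\theta\rangle\to Z\to\Aut(\Sl_8)\to1,
\end{equation}
with $Z^\circ=\SL_8/\mu_4$. Indeed, the kernel is computed by Schur's lemma. For surjectivity, note that the Chevalley involution $\omega$ attached to a split maximal torus of $H$ lies in $Z(F)$, and acts on $\Sl_8$ by $x\mapsto-x^t$.

Let $C$ be a central simple algebra of degree $8$ with $2[C]=0$. A symplectic involution on $C$ defines a torsor under $\PGSp_8=\Sp_8/\mu_2\subset H$, hence a graded algebra $\g$ with $\g_0=\Sl_1(C)$. By \eqref{eqZ}, every graded algebra with this even part is some $\g^d$. All of them come from $\HH^1(F,H)$, since $\HH^1(F,\mu_4)\to\HH^1(F,\mu_2)$ is onto. So they are strongly inner. Put
$$
S(C)=F^{\times2}\Nrd(C^\times)\ \subset\ R(C)=\{d\in F^\times\mid(d)\cup[C]=0\}.
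$$

\begin{lem}\label{lemScalar}
Let $\g$ be a graded algebra with $\g_0\simeq\Sl_1(C)$, where $2[C]=0$.
\begin{enumerate}
\item[\rm(a)] The graded algebras $\g^d$ and $\g$ are isomorphic if and only if $d\in S(C)$.
\item[\rm(b)] $r(\g^d)=r(\g)+(d)\cup[C]$.
\item[\rm(c)] $8r(\g)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The classes $d$ in question form the image of the connecting homomorphism $\Aut(\g_0)(F)\to F^\times/F^{\times2}$ of the twisted sequence \eqref{eqZ}. On $\PGL_1(C)(F)$ this map is induced by the reduced norm. It remains to find one outer automorphism of $\g_0$ that lifts to $\g$.

The automorphism group of the graded algebra $\g^d$ does not depend on $d$, so we may assume that $\g$ comes from a $\PGSp_8$-torsor. Let $J\in\SL_8(F)$ be the matrix of the symplectic form. Then $J\omega\in Z(F)$ acts on $\Sl_8$ by $x\mapsto-Jx^tJ^{-1}$. It centralizes $\PGSp_8$, so it survives the twisting.

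(b) Consider the map from $\SL_1(C)$ to the simply connected group of $\g$. Its Rost multiplier is $1$, because $A_7$ is a subsystem of a simply laced root system. The class of $d$ in $\HH^1(F,\SL_1(C))$ comes from $(d)\in\HH^1(F,\mu_8)$, and twisting by it turns $\g$ into $\g^d$. Apply (R2) and (R3).

(c) There is a splitting field of $C$ of degree dividing $8$. Over it, $\g$ becomes some $\e_7^d$. This algebra is split, since $\mu_4$ lies in a split torus of $G$. Now apply the corestriction.
\end{proof}

\section{Split algebras and decomposability}

Call $C$ \emph{decomposable} if it is a tensor product of three quaternion algebras. Indecomposable algebras of degree $8$ and exponent $2$ exist \cite{ART79}. Obstructions of degree $3$ were studied in \cite{GPT09} for algebras with symplectic involution, and in \cite{Ba14} for the algebras themselves. We need the fact that the obstruction provided by $E_7$ is the only one.

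\begin{thm}\label{thmDec}
Let $C$ have degree $8$, with $2[C]=0$, and let $\g$ be a graded algebra with $\g_0\simeq\Sl_1(C)$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $C$ is decomposable;
\item[\rm(ii)] $\g^d$ is split for some $d\in F^\times$;
\item[\rm(iii)] $r(\g)\in F^\times\cup[C]$;
\item[\rm(iv)] $C$ becomes decomposable over an extension of odd degree.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma~\ref{lemScalar}(b) and (R1).

(ii)$\Rightarrow$(i). We may assume that $\g$ is split. Its simply connected group has a rational variety of Borel subgroups. Those $B$ that are opposite to $\theta(B)$ form an open subset, which is nonempty because $\theta$ is geometrically a Chevalley involution. Choose such a $B$ over $F$. Then $T=B\cap\theta(B)$ is a split maximal torus. The involution $\theta$ exchanges positive and negative roots, and the diagram $E_7$ has no symmetries. So $\theta$ acts on $T$ by inversion.

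Thus $T[2]$ lies in the fixed group of $\theta$. This group is connected by Steinberg's theorem, so it acts on $\g_0$ by inner automorphisms. Let $\Gamma\subset\PGL_1(C)(F)$ be the image of $T[2]$. No root is divisible by $2$ in the weight lattice. Hence the fixed space of $T[2]$ in $\g$ is the Lie algebra of $T$, which lies in $\g_1$. It follows that $C^\Gamma=F$.

Lift the elements of $\Gamma$ to $C^\times$. The lifts have central squares and commute up to sign. The resulting alternating form on $\Gamma$ is nondegenerate, since a lift of an element of its radical lies in $C^\Gamma$. A symplectic basis of $\Gamma$ therefore gives pairwise commuting quaternion subalgebras. Their product has centralizer $C^\Gamma=F$, so it is all of $C$.

(i)$\Rightarrow$(ii). Apply the preceding argument to the graded algebra $\e_7$ itself. We get a decomposition of the matrix algebra as $\bigotimes_{i=1}^3(u_i,v_i)$. The group $\Gamma\simeq(\ZZ/2)^6$ changes the signs of the six standard generators independently. The surjection $T[2]\to\Gamma$ has a section. So twisting by classes in $\HH^1(F,T[2])$ multiplies the $u_i$ and $v_i$ by arbitrary scalars, and we can obtain $\Sl_1(C)$ as the even part. The twisted graded algebra is split because $\HH^1(F,T)=1$.

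Clearly (i) implies (iv). Suppose that (iv) holds with an extension $F'/F$ of odd degree $n$. By what we have proved, $r(\g)_{F'}=(d')\cup[C]$ for some $d'\in F'^\times$. Hence $n\,r(\g)=(N_{F'/F}\,d')\cup[C]$. Multiply by $n$ and use $n^2\equiv1\bmod8$ and Lemma~\ref{lemScalar}(c). This gives (iii).
\end{proof}

\section{Tits algebras}

\begin{thm}\label{thmTits}
Let $\alpha\in\Br(F)$ be the Tits class of a Lie algebra of type $E_7$.
\begin{enumerate}
\item[\rm(a)] There are quaternion algebras $Q_i$ over $F$ with $\alpha=[Q_1]+[Q_2]+[Q_3]$.
\end{enumerate}
Assume in addition that $F$ contains an algebraically closed field.
\begin{enumerate}
\item[\rm(b)] Every such decomposition satisfies
$$
[Q_1]\cup[Q_2]+[Q_1]\cup[Q_3]+[Q_2]\cup[Q_3]=0\quad\text{in }\HH^4(F,\ZZ/2).
$$
\item[\rm(c)] The class of a central simple algebra $A$ of degree $4$ is the Tits class of some Lie algebra of type $E_7$ if and only if $2[A]=0$ and $A$ is a symbol algebra $(a,b)_4$.
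\end{enumerate}
\end{thm}

\begin{proof}
(a) By \cite[Theorem~1 and \S3]{Pe13}, over some extension $F'$ of odd degree we have $\alpha=[A]+[Q]$. Here $Q$ is a quaternion algebra and $A$ is an algebra of degree $12$ with orthogonal involution. The index of $A$ divides $4$, so $[A]$ is a sum of two quaternion classes by Albert's theorem.

The index of $\alpha$ does not change over $F'$. So $\alpha$ is represented by an $F$-algebra $C$ of degree $8$, and $C_{F'}$ is decomposable. Apply Theorem~\ref{thmDec}.

(b) The statement involves finitely many elements of $F$. Moreover, extending an algebraically closed ground field is injective on the Galois cohomology of a function field. We may therefore assume that $F=\CC(Y)$ for a smooth variety $Y$, which we are free to shrink. We assume that the $\bar G$-torsor and the symbols $Q_i=(a_i,b_i)$ are defined over $Y$, and we use singular cohomology.

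We first recall a known consequence of the norm residue theorem \cite{Vo03}:
\begin{equation}\label{eqTors}
\text{a $2$-primary torsion class in $\HH^4(Y,\ZZ)$ dies after shrinking $Y$.}
\end{equation}
Indeed, such a class is the Bockstein of a class in $\HH^3(Y,\ZZ/2^s)$. On a smaller $Y$ the latter is a sum of products of classes of units, so it has an integral lift.

Next comes a standard topological computation. Consider the fibration
$$
BG\to B\bar G\to K=K(\ZZ/2,2).
$$
The space $BG$ is $3$-connected, and $\HH^4(BG,\ZZ)$ is generated by the quadratic form $q$ that takes the value $1$ on coroots. The group $\HH^5(K,\ZZ)$ is cyclic of order $4$. It is generated by the integral Bockstein of the Pontryagin square $\mathcal P(\iota)\in\HH^4(K,\ZZ/4)$ of the fundamental class. We have the Serre exact sequence
$$
\HH^4(B\bar G,\ZZ)\to\ZZ q\to\HH^5(K,\ZZ)\to\HH^5(B\bar G,\ZZ).
$$
A multiple of $q$ coming from $B\bar G$ takes integral values on the coweight lattice, while $q(\varpi_7^\vee)=3/4$. So the image of the first map lies in $4\ZZ q$. Hence the second map is onto and the third is zero. This means that on $B\bar G$ the class $\mathcal P(\iota)$ is the reduction of some $p\in\HH^4(B\bar G,\ZZ)$.

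Now pull back to $Y$, where $\iota$ becomes $\alpha$. A nonzero multiple of $p$ is a multiple of the second Chern class of the adjoint bundle. This bundle is trivial after shrinking $Y$, so $p$ becomes a torsion class. By \eqref{eqTors} we may assume that its order is odd. Then $\mathcal P(\alpha)=0$.

Let $x_i\in\HH^2(Y,\ZZ)$ be the product of the integral classes of the units $a_i$ and $b_i$. Then $x_i^2=0$, and on a smaller $Y$ the class $x=x_1+x_2+x_3$ lifts $\alpha$. Therefore $\mathcal P(\alpha)$ is the reduction of $x^2$ modulo $4$. So
$$
2(x_1x_2+x_1x_3+x_2x_3)=4w
$$
for some integral class $w$. By \eqref{eqTors} we can divide this equality by $2$ after shrinking $Y$. Reduction modulo $2$ gives the claim.

(c) Suppose that $[A]$ is a Tits class. Then $2[A]=0$, so $A=Q_1\otimes Q_2$, and $[Q_1]\cup[Q_2]=0$ by (b). The trace form of $A$ is the $4$-fold Pfister form corresponding to this symbol, so it is hyperbolic.

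We use the theorem of Rost, Serre and Tignol \cite{RST06}, valid when $-1$ is a square. It says that the trace form of an algebra $A$ of degree $4$ is Witt equivalent to $q_2+q_4$, with the following properties. The form $q_2$ is the norm form of the quaternion algebra equivalent to $A\otimes A$. The form $q_4$ is a $4$-fold Pfister form, and it is hyperbolic exactly when $A$ is a symbol algebra. In our case $q_2$ is hyperbolic. Hence so is $q_4$, and $A$ is a symbol algebra.

Conversely, let $A=(a,b)_4$ with $2[A]=0$, and put $B=(a,b)_8$. Then $2[B]=[A]$ and $4[B]=0$. So the class of $B$ lifts from $\PGL_8$ to $\SL_8/\mu_4\subset\bar G$. The Tits class of the resulting Lie algebra is the obstruction to descending $\Lambda^2$, which is $2[B]=[A]$.
\end{proof}

For example, the generic biquaternion algebra $(t_1,t_2)\otimes(t_3,t_4)$ over $\CC(t_1,\dots,t_4)$ is not a Tits algebra of type $E_7$.

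\section{Fibres of the Rost invariant}

In this section $F=k((t))$. A graded algebra $\g$ over $k$ gives a Lie algebra $\g^t$ over $F$.

\begin{lem}\label{lemRigid}
Let $\g$ and $\g'$ be graded algebras over $k$, and assume that $\g_0\simeq\Sl_1(C)$ for a division algebra $C$. If $\g^t$ and $\g'^{\,t}$ are isomorphic Lie algebras over $F$, then $\g$ and $\g'$ are isomorphic graded algebras over $k$.
\end{lem}

\begin{proof}
Put $s=\sqrt t$, $K=k((s))$ and $O=k[[s]]$. Then $\g^t$ is the fixed algebra of the semilinear involution $\tau$ of $\g\otimes K$ that acts by $\theta$ on $\g$ and sends $s$ to $-s$. This involution acts by an isometry on the Bruhat--Tits building of $\Aut(\g)$ over $K$ (see \cite{KP23}). It fixes the hyperspecial vertex $x$ corresponding to $\g\otimes O$.

We claim that $x$ is the only fixed point. Otherwise $\tau$ fixes a segment starting at $x$, so it preserves a facet that has $x$ as a proper face. Such a facet corresponds to a proper parabolic $k$-subgroup $P$ of $\Aut(\g)$, and $P$ is normalized by $\theta$. So $\theta\in P(k)$.

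Over $\bar k$ the element $\theta$ lies in a maximal torus of $P$. This torus is contained in the connected centralizer $\SL_1(C)/\mu_4$ of $\theta$, which is semisimple. Hence $P$ meets that centralizer in a proper parabolic $k$-subgroup. This is impossible, since $C$ is a division algebra.

An isomorphism $\g^t\to\g'^{\,t}$ extends to $\varphi\colon\g\otimes K\to\g'\otimes K$, and $\varphi$ intertwines the two involutions. The preimage of the vertex corresponding to $\g'\otimes O$ is fixed by $\tau$, so it is $x$. Therefore $\varphi(\g\otimes O)=\g'\otimes O$. Its reduction modulo $s$ is an isomorphism $\g\to\g'$ commuting with $\theta$.
\end{proof}

\begin{thm}\label{thmFibre}
Let $C$ be a decomposable division algebra of degree $8$ over $k$. The isomorphism classes of strongly inner Lie algebras of type $E_7$ over $k((t))$ with Rost invariant $(t)\cup[C]$ form a principal homogeneous space under $R(C)/S(C)$.
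\end{thm}

\begin{proof}
By Theorem~\ref{thmDec} there are split graded algebras $\g$ over $k$ with $\g_0\simeq\Sl_1(C)$. By Lemma~\ref{lemScalar} and (R1), their isomorphism classes form a principal homogeneous space under $R(C)/S(C)$. For each of them $r(\g^t)=(t)\cup[C]$. The map $\g\mapsto\g^t$ is injective on these classes by Lemma~\ref{lemRigid}. It remains to show that every strongly inner $\lie$ with $r(\lie)=(t)\cup[C]$ is obtained.

By (R1), $\lie$ splits over $K=F(\sqrt t)$. The Weil restriction to $F$ of the flag variety of $\lie_K$ is rational. So $\lie_K$ has a Borel subalgebra opposite to its conjugate. Their intersection is a split Cartan subalgebra, and conjugation acts on its roots by $-1$.

Choose Chevalley generators $e_i,f_i$. Then $\bar e_i=c_if_i$ and $\bar f_i=c_i^{-1}e_i$ with $c_i\in F^\times$. Rescaling the generators multiplies $c_i$ by an arbitrary norm from $K$. Since $F^\times=k^\times N_{K/F}(K^\times)$, we may assume that $c_i\in k^\times$. Let $\g$ be the split $k$-algebra generated by the $e_i$ and $f_i$, graded by the involution
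$$
e_i\mapsto c_if_i,\qquad f_i\mapsto c_i^{-1}e_i.
$$
This is a graded algebra in our sense, and $\lie=\g^t$.

Let $k[\sqrt e]$ be the quadratic \'etale algebra attached to the outer Galois action on $\g_0$. Outer automorphisms invert the centre of $H$. So the preimage of $\langle\theta\rangle$ in the simply connected group of $\g$ is $\mu_4$ twisted by $(e)$. For this extension of $\mu_2$ by $\mu_2$, the connecting map $\HH^1(F,\mu_2)\to\HH^2(F,\mu_2)$ is the cup product with $(e)$. As $\g$ is split, the Tits class of $\g^t$ is $(t)\cup(e)$. It vanishes, so $e$ is a square in $k$.

Thus $\g_0\simeq\Sl_1(C')$ for an algebra $C'$ of degree $8$. The Tits class of $\g$ is $2[C']$, so $2[C']=0$. By Lemma~\ref{lemScalar}(b) we have $(t)\cup[C']=r(\lie)=(t)\cup[C]$. Taking residues gives $C'\simeq C$.
\end{proof}

\section{Algebras with the same invariants}

A \emph{cohomological invariant} of $G$ over $F$ is a morphism of functors $\HH^1(-,G)\to\HH^n(-,M)$ on field extensions of $F$, where $M$ is a finite Galois module. This includes the Rost invariant. Every invariant of $\bar G$ gives an invariant of $G$.

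Let $L=k_0(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$ be a field extension of degree $8$ of a field $k_0$, and put
$$
\Lambda=\Big(\bigcap_{i=1}^3N_{k_0(\sqrt{a_i})/k_0}\big(k_0(\sqrt{a_i})^\times\big)\Big)\Big/\,k_0^{\times2}N_{L/k_0}(L^\times).
$$
Shapiro, Tignol and Wadsworth \cite[\S5]{STW82} gave examples with $\Lambda\ne1$. By a construction of Sivatski, recalled in \cite{BR26}, the group $\Lambda$ can be made arbitrarily large.

\begin{thm}\label{thmMain}
Let $F=k_0((b_1))((b_2))((b_3))((t))$. There are classes $\xi_\lambda\in\HH^1(F,G)$, indexed by $\lambda\in\Lambda$, with the following properties.
\begin{enumerate}
\item[\rm(a)] Their Lie algebras are pairwise non-isomorphic over every extension of $F$ of odd degree.
\item[\rm(b)] Every cohomological invariant of $G$ over $F$ takes the same value on all of them.
\end{enumerate}
In particular, cohomological invariants do not classify strongly inner Lie algebras of type $E_7$, even up to odd degree extensions.
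\end{thm}

\begin{proof}
The tensor product of the three standard representations of $\SL_2^3$ defines a homomorphism $\PGL_2^3\to H$. Together with the centre of $H$ it gives $\PGL_2^3\times\mu_4\to G$. For a field $E\supset F$ and $x_1,x_2,x_3,y\in E^\times$, let
$$
\xi(x_1,x_2,x_3;y)\in\HH^1(E,G)
$$
be the image of the three quaternion algebras $(x_i,b_i)$ and of $(y)\in\HH^1(E,\mu_4)$. Choose a representative in $k_0^\times$ for each $\lambda\in\Lambda$, and put $\xi_\lambda=\xi(a_1,a_2,a_3;\lambda t)$.

(a) Let $k=k_0((b_1))((b_2))((b_3))$ and $C=\bigotimes_i(a_i,b_i)$. Let $\g$ be the graded algebra over $k$ defined by these three quaternion algebras. Then $\g_0=\Sl_1(C)$, and the Lie algebra of $\xi_\lambda$ is $(\g^\lambda)^t$.

We compute $S(C)$. The algebra $C$ is a valued division algebra with residue field $L$. Its value group is generated by the values of the standard generators $j_i$, where $j_i^2=b_i$. So every element of $C^\times$ has the form
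$$
m(1+\varepsilon)\,j_1^{n_1}j_2^{n_2}j_3^{n_3},
$$
with $m\in L^\times$ and $\varepsilon$ of positive value. We have $\Nrd(m)=N_{L/k_0}(m)$ and $\Nrd(j_i)=b_i^4$. Also $\Nrd(1+\varepsilon)$ is a principal unit, hence a square. Therefore
$$
S(C)\cap k_0^\times=k_0^{\times2}N_{L/k_0}(L^\times).
$$
So if $\lambda\ne\lambda'$ in $\Lambda$, then $\lambda/\lambda'\notin S(C)$.

An extension of $F$ of odd degree has the form $k'((t'))$, with $[k':k]$ odd and $t'$ equal to $t$ up to a square. The algebra $C_{k'}$ is still a division algebra. Norms from $k'$ to $k$ take reduced norms to reduced norms. As $[k':k]$ is odd and $S(C)$ contains all squares, it follows that $\lambda/\lambda'\notin S(C_{k'})$. Now Lemmas~\ref{lemScalar}(a) and~\ref{lemRigid}, applied over $k'$, prove (a).

(b) Let $f$ be an invariant with values in $\HH^n(-,M)$. Then $f(\xi(x_1,x_2,x_3;y))$ is an invariant of $\mu_2^3\times\mu_4$. Every invariant of $\mu_m$ is uniquely of the form $(x)\mapsto u+(x)\cup v$, where $u$ and $v$ are constant and $v$ has coefficients in $\operatorname{Hom}(\mu_m,M)$; see \cite[\S16]{GMS03} and \cite[\S2]{Ga09}. Applying this to one variable at a time, we get
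$$
f\big(\xi(x_1,x_2,x_3;y)\big)=\sum_{I\subset\{1,2,3\}}(x_I)\cup u_I+\sum_{I\subset\{1,2,3\}}(x_I)\cup(y)\cup v_I.
$$
Here $(x_I)$ is the product of the $(x_i)$ with $i\in I$, and the classes $u_I$ and $v_I$ are defined over $F$. For $I\ne\varnothing$ their coefficient modules are killed by $2$.

The class $\xi(1,1,1;y)$ comes from $\mu_4$, which lies in a split torus of $G$. So it is trivial for every $y$, and hence $v_\varnothing=0$. It follows that
$$
f(\xi_\lambda)-f\big(\xi(a_1,a_2,a_3;t)\big)=\sum_{I\ne\varnothing}(a_I)\cup(\lambda)\cup v_I.
$$
Each $\lambda$ is a norm from every $k_0(\sqrt{a_i})$, so $(a_i)\cup(\lambda)=0$ modulo $2$ for all $i$. Hence the right-hand side vanishes.
\end{proof}

\end{document}
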